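\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ph}{{\rm ph}}
\begin{document}

\title{A general limit on carrier relaxation by LO phonon decay in quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conservation law for the energy modulo the LO phonon energy shows that the
phonon bottleneck persists for all time, at any temperature, in a quantum dot
with arbitrary levels. When three-phonon interactions give the phonons a
linewidth $\Gamma$, the carrier energy modulo the phonon energy can at most
diffuse, with a diffusion constant of order $g^2\Gamma$ for coupling $g$. This
bounds the window for relaxation non-perturbatively, and the order is optimal.
At zero temperature, for level spacings above the two-phonon threshold, the
bound on the rate falls to order $g^4\Gamma$.
\end{abstract}

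\section{Introduction}
\label{sec:intro}

Ever since a phonon bottleneck was predicted for quantum dots \cite{BB}, there
has been disagreement about how fast phonons alone can make a confined carrier
relax. Self-consistent one-phonon theories broaden the levels and give rapid
relaxation \cite{KK}. Levetas, Godfrey and Dawson \cite{LGD} showed that this
broadening is an artefact in a harmonic dot with linear coupling, which can be
solved exactly. After adding a three-phonon self-energy to the LO propagator,
they found in the same model a wide window of level spacings for relaxation,
ending at a threshold.

To our knowledge, neither conclusion has been established for a general dot.
With finitely many levels and dispersionless phonons the spectrum is discrete
\cite{SZC}. This does not say how much population is transferred, and with
infinitely many levels the optical lines can merge into a continuum \cite{MZ}.
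Relaxation through phonon decay has been calculated for selected polaron
transitions, with a constant damping \cite{LNA} or by the golden rule in the
anharmonicity \cite{VFB,DS,GFB}. The rate is of order $g^2\Gamma/\delta^2$, where
$g$ is the coupling, $\Gamma$ the phonon linewidth and $\delta$ the detuning.
These calculations leave open whether other levels, or repeated scattering of
thermal phonons, provide a faster route. Weak-coupling theorems \cite{Davies} do
not settle the question, because they take $g\to0$ at fixed $\Gamma$, whereas
real dots have $g\gg\Gamma$.

We prove bounds that hold for arbitrary levels, every coupling and all times.
Section~\ref{sec:law} shows that, without phonon decay, the probability of a
transition never exceeds a multiple of $g^2/\delta^2$. Our main result,
Eq.~(\ref{main}) of Sect.~\ref{sec:decay}, extends this to a multiple of
$(g^2/\delta^2)(1+\Gamma t)$ when the phonons decay. Section~\ref{sec:cold}
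treats low temperatures and the threshold. As in Ref.~\cite{LGD}, anharmonicity
enters through the dressed phonon propagator. We do not treat the full cubic
Hamiltonian.

Several ingredients have precedents. Periodic functions of the energy are known
collision invariants of the Boltzmann equation with optical phonons
\cite{Majorana,MPS}, and Sect.~\ref{sec:law} uses an exact quantum counterpart.
Section~\ref{sec:decay} adapts to quantum propagators the forward--backward
decomposition of Lyons and Zheng \cite{LZ} for reversible diffusions. Wick's
theorem has been used before to bound the effect of a Gaussian bath
\cite{NR,MSHP,HZPL}.

\section{A conservation law}
\label{sec:law}

We put $\hbar=k_B=1$ and $\beta=1/T$, and consider
\begin{equation}
H=H_0+V,\qquad H_0=H_e+H_\ph,\qquad V=\sum_q G_qX_q,\qquad
g^2=\sum_q\|G_q\|^2 .
\label{model}
\end{equation}
Here $H_e$ describes any number of interacting carriers in any confining
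potential, subject to $Z_e=\Tr e^{-\beta H_e}<\infty$. Its eigenstates have
energies $E_0\le E_1\le\cdots$, projectors $Q_j=|j\rangle\langle j|$ and thermal
weights $p_j=e^{-\beta E_j}/Z_e$. The $G_q$ are bounded Hermitian operators on
the carriers. This includes the Fr\"ohlich interaction in a crystal, written in
terms of standing waves, and any truncation of the ladder in Ref.~\cite{LGD}.
The number of modes $q$ is finite, but no estimate depends on it.

The $X_q$ are independent Hermitian fields, linear in the variables of the
harmonic lattice $H_\ph$. In the thermal state $\gamma$ of the lattice,
\begin{equation}
\langle X_q(t)X_q\rangle=\int S_q(\nu)\,e^{-i\nu t}\,d\nu,\qquad
c=\sup_q\langle X_q^2\rangle .
\end{equation}
For a state $\rho$, let $\|A\|_\rho=(\Tr\rho A^\dagger A)^{1/2}$. This is the
Hilbert--Schmidt norm of $A\rho^{1/2}$. A carrier state $i$ prepared in the
thermal lattice is later found in state $f$ with probability
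\begin{equation}
P_{if}(t)=\|Q_fe^{-iHt}\|_{\rho_0}^2,\qquad \rho_0=Q_i\otimes\gamma .
\end{equation}
Let $\omega_0$ be the LO frequency and $\delta_{if}$ the distance from $E_i-E_f$
to the nearest integer multiple of $\omega_0$. With $\tau=2\pi/\omega_0$ and
$u_j=e^{-i\tau E_j}$, we have
\begin{equation}
|u_i-u_f|=2\sin(\tau\delta_{if}/2)\ge 2\tau\delta_{if}/\pi .
\label{chord}
\end{equation}

We need one comparison from statistical mechanics. For a lattice with finitely
many oscillators and $\mu\ge0$,
\begin{equation}
Z(\mu)\equiv\frac{\Tr e^{-\beta(H-\mu V^2)}}{\Tr e^{-\beta H_0}}\le\tilde Z(\mu),
\label{compare}
\end{equation}
where $\tilde Z$ is the same ratio with each $G_q$ replaced by the number
$\|G_q\|$. To see this, expand in $V$ and $\mu V^2$ in imaginary time. Each term
is the product of a carrier trace and a lattice average. By H\"older's
inequality, the trace is at most $Z_e$ times the product of the norms of the
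$G_q$ in it. By Wick's theorem, the average is a sum of products of the positive
numbers $\langle X_q(-is)X_q\rangle$, $0\le s\le\beta$. The resulting majorant
is, term by term, the series for $\tilde Z$, which converges in both cases that
we use. These contractions are at most $c$, so in particular
\begin{equation}
\ln Z(0)\le\tfrac12\beta^2g^2c .
\label{Z0}
\end{equation}

Now take undamped, dispersionless phonons:
$H_\ph=\omega_0\sum_qb_q^\dagger b_q$ and $X_q=b_q+b_q^\dagger$. We claim that,
for every $T>0$ and every $t$,
\begin{equation}
P_{if}(t)\le\frac{16\pi^2}{3}\,\frac{g^2}{\delta_{if}^2}
\left[\frac14+\frac{T}{\omega_0}\ln\frac2{p_i}+\frac{4g^2}{\omega_0^2}\right].
\label{forever}
\end{equation}
The bracket stays finite as $T\to0$, since $T\ln(1/p_i)\to E_i-E_0$.

The reason is that $e^{-i\tau H_\ph}=1$. The conserved operator $U=e^{-i\tau H}$
therefore differs from the carrier operator $U_0=e^{-i\tau H_e}$ only by
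\begin{equation}
U-U_0=-i\int_0^\tau e^{-i(\tau-s)H_0}\,V\,e^{-isH}\,ds ,
\label{duhamel}
\end{equation}
however large the thermal energy of the lattice may be. Since $U$ commutes with
$H$,
\[
(u_f-u_i)\,Q_fe^{-iHt}Q_i
=Q_f(U_0-U)e^{-iHt}Q_i+Q_fe^{-iHt}(U-U_0)Q_i .
\]
Taking norms and using (\ref{chord}) and (\ref{duhamel}) gives
\begin{equation}
P_{if}(t)\le\frac{\pi^2}{\delta_{if}^2}\,\sup_s\Tr\rho_sV^2,\qquad
\rho_s=e^{-iHs}\rho_0e^{iHs}.
\label{PV}
\end{equation}

The energy and the entropy of $\rho_s$ are both constant. Its free energy thus
keeps the initial value $E_i+F_\ph$, where $F_\ph$ is the free energy of the
lattice. The Gibbs variational principle for $H-\mu V^2$, together with
(\ref{compare}), yields
\[
\mu\Tr\rho_sV^2\le E_i+T\ln Z_e+T\ln\tilde Z(\mu).
\]
In the comparison model $V=g(b+b^\dagger)$ involves a single collective
oscillator. The choice $\mu=3\omega_0/16g^2$ halves its frequency and lowers the
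minimum of its potential by $4g^2/\omega_0$. Hence
$\tilde Z=2e^{4\beta g^2/\omega_0}\cosh(\beta\omega_0/4)$, and substitution in
(\ref{PV}) proves (\ref{forever}).

The argument does not use discreteness of the polaron spectrum. Whatever
broadening the lines acquire, it cannot transfer more than a fraction of order
$g^2/\delta_{if}^2$ of the population from $i$ to $f$.

\section{Effect of three-phonon interactions}
\label{sec:decay}

From now on $\omega_0=1$ and $\tau=2\pi$. Following Ref.~\cite{LGD}, we describe
processes such as ${\rm LO}\to2\,{\rm LA}$ and ${\rm LO}\to{\rm LO}\pm{\rm LA}$
by a retarded self-energy $\Pi_q$:
\begin{equation}
D_q(\nu)=\frac{2}{\nu^2-1-2\Pi_q(\nu)},\qquad
S_q(\nu)=-\frac{\operatorname{Im}D_q(\nu)}{\pi(1-e^{-\beta\nu})}.
\label{dyson}
\end{equation}
A Gaussian field with this spectrum is that of a continuum of oscillators, so
(\ref{model}) still applies. The coupling to the carriers will be treated to all
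orders.

We use only two properties of the spectrum. Fix $r\le1/4$ and $L$, let
$0<\Gamma\le r$, and let $B$ be the set $\bigl||\nu|-1\bigr|<2r$.
\begin{itemize}
\item[(A)] On $B$,
\begin{equation}
S_q(\nu)=\frac{\Gamma_qs_q(\nu)}{|\ell_q(\nu)|^2},\qquad
\ell_q(\nu)=(\nu-z_q)(\nu+\bar z_q),\qquad z_q=\omega_q-\tfrac i2\Gamma_q .
\label{shape}
\end{equation}
The function $s_q$ and its first three derivatives are bounded by $L$. Also
$\Gamma_q>0$ and $\Gamma_q+(\omega_q-1)^2/\Gamma_q\le\Gamma$.
\item[(B)] Outside $B$, $S_q\le L\Gamma$. In addition, $c\le L$.
\end{itemize}
These conditions allow a dispersion comparable with the linewidth. They also
allow any number of decay channels, with thresholds and van Hove edges outside
$B$.

The propagator (\ref{dyson}) has these properties for weak anharmonicity
$\lambda$. Let $\Pi_q=\lambda^2\hat\Pi_q$, and suppose that, uniformly in $q$,
\begin{itemize}
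\item $\hat\Pi_q$ is bounded, and
$\operatorname{Im}\hat\Pi_q/(1-e^{-\beta\nu})$ is bounded with bounded support;
\item $\hat\Pi_q$ has a bounded analytic continuation to the discs
$|\nu\mp1|<3r$;
\item $\operatorname{Im}\hat\Pi_q(1)$ is negative and bounded away from zero.
\end{itemize}
For small $\lambda$, Rouch\'e's theorem gives one pole
$z_q=1+\lambda^2\hat\Pi_q(1)+O(\lambda^4)$ of $D_q$ in the first disc, and its
mirror image $-\bar z_q$ in the second. Then $\ell_qD_q$ is analytic and
uniformly bounded in both discs. As $\operatorname{Im}D_q=|D_q|^2
\operatorname{Im}\Pi_q$, Cauchy's estimates give (A), with $\Gamma$ of order
$\lambda^2$. Outside $B$, $D_q$ is bounded, which gives (B).

Our main result is that, under (A) and (B), for every dot, every $g$ and all
$t\ge0$,
\begin{equation}
\boxed{\;\sum_{i,f}p_i\,P_{if}(t)\,\delta_{if}^2\le C\,g^2\,(1+\Gamma t)\;}
\label{main}
\end{equation}
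where $C$ depends only on $r$, $L$ and $T$. The left side is the mean-square
displacement of the carrier energy modulo $\omega_0$. Below, $C$ denotes any
constant that depends only on these three parameters.

\subsection{Advancing the lattice by one period}

The operator $e^{i\tau H_\ph}$ is no longer the identity: it replaces $X_q$ by
$X_q(\tau)$. We compare the motions in these two fields through an intermediate
field.

Choose a smooth even function $\chi$, with $0\le\chi\le1$, that is supported in
$B$ and equals $1$ for $\bigl||\nu|-1\bigr|\le r$. Write $X_q$ as the sum of two
independent thermal fields: a \emph{peak} with spectrum $\chi S_q$, and a
\emph{background} with spectrum $(1-\chi)S_q$. Condition (A) implies
$|\omega_q-1|\le\Gamma/2$, so the background spectrum is at most $C\Gamma$.

We suppress the index $q$ where possible. If $m(-\nu)=\overline{m(\nu)}$, let
$X^m$ be the Hermitian field obtained from the peak by multiplying its component
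$e^{-i\nu t}$ by $m(\nu)$. Then
\begin{equation}
\langle X^m(u)X^{m'}\rangle=\int m\,\overline{m'}\,\chi S\,e^{-i\nu u}\,d\nu .
\label{cross}
\end{equation}
With $\ell(\nu)=\nu^2+i\Gamma_q\nu-|z_q|^2$ from (\ref{shape}), define
\[
\zeta=1-|z_q|^{-2},\qquad
\alpha(\nu)=\frac{1-\zeta}{2}-\frac{i\zeta\nu}{2\Gamma_q},\qquad
k(\nu)=\frac{e^{-i\nu\tau}-1}{\nu^2-1}.
\]
The function $k$ is entire, and direct multiplication gives
$\alpha\ell+\bar\alpha\bar\ell=\nu^2-1$ for real $\nu$. Therefore
\begin{equation}
e^{-i\nu\tau}-1=m_++m_-,\qquad m_+=k\alpha\ell,\qquad m_-=k\bar\alpha\bar\ell .
\label{split}
\end{equation}
Multiplication by $\ell$ produces the Langevin force that drives the LO phonon,
which is almost uncorrelated with the past. Multiplication by $\bar\ell$ produces
its time reverse, which is almost uncorrelated with the future.

We introduce three variants of $H$. In $H_1$ each peak is multiplied by $1+m_+$,
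and in $H_2$ by $e^{-i\nu\tau}$. In $H_3$ the background is advanced as well, so
that $H_3=e^{i\tau H_\ph}He^{-i\tau H_\ph}$. Let
$\sigma=(e^{-\beta H_e}/Z_e)\otimes\gamma$, and put
\begin{gather*}
R=\bigl\|[U_0,e^{-iHt}]\bigr\|_\sigma,\qquad
e_1=\|e^{-iH_1t}-e^{-iHt}\|_\sigma,\\
e_2=\|e^{iH_2t}-e^{iH_1t}\|_\sigma,\qquad
e_3=\|e^{-iH_3t}-e^{-iH_2t}\|_\sigma .
\end{gather*}
Note that time runs backwards in $e_2$. By (\ref{chord}),
\begin{equation}
R^2=\sum_{i,f}p_iP_{if}(t)\,|u_i-u_f|^2\ge16\sum_{i,f}p_iP_{if}(t)\,\delta_{if}^2 .
\label{R}
\end{equation}
We first show that
\begin{equation}
R\le(2\tau+8\beta)\,g\sqrt c+e_1+e_2+e_3 .
\label{reduce}
\end{equation}

At fixed $t$, the squares of $R$ and of the $e_j$ are sums of absolutely
convergent Dyson series. They depend continuously on the field correlations over
a bounded time interval. It is therefore enough to prove (\ref{reduce}) for
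lattices with finitely many oscillators, and then to pass to the limit.

For such a lattice let $\rho$ be the Gibbs state of $H$. The relative entropy
$S(\sigma\|\rho)$ equals $\ln Z(0)$, because $\Tr\sigma V=0$. The inequality
$\Tr(\sigma^{1/2}-\rho^{1/2})^2\le S(\sigma\|\rho)$ \cite{CL} and (\ref{Z0}) show
that the Hilbert--Schmidt distance between $\sigma^{1/2}$ and $\rho^{1/2}$ is at
most $\epsilon=\beta g\sqrt c$. Since $\rho$ is stationary, every bounded
operator $O$ satisfies
\begin{equation}
\|Oe^{-iHt}\|_\sigma\le\|O\|_\rho+\epsilon\|O\|\le\|O\|_\sigma+2\epsilon\|O\| .
\label{transfer}
\end{equation}
The outer inequality also holds with $H_2$ in place of $H$, because $H_2$ is
obtained from $H$ by a unitary transformation that commutes with $\sigma$.

The operator $W=e^{i\tau H_\ph}e^{-i\tau H}$ obeys $We^{-iHt}=e^{-iH_3t}W$. Hence
\begin{equation}
[U_0,e^{-iHt}]=(U_0-W)e^{-iHt}+e^{-iH_3t}(W-U_0)+(e^{-iH_3t}-e^{-iHt})U_0 .
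\label{identity}
\end{equation}
Duhamel's formula gives
\[
\|W-U_0\|_\sigma=\|e^{-i\tau H}-e^{-i\tau H_0}\|_\sigma
\le\tau\|V\|_\sigma\le\tau g\sqrt c .
\]
By (\ref{transfer}), the first two terms of (\ref{identity}) contribute at most
$2\tau g\sqrt c+4\epsilon$. Since $U_0$ commutes with $\sigma$, the last
contributes at most $e_1+e_3+\|e^{-iH_2t}-e^{-iH_1t}\|_\sigma$. Finally,
\[
e^{-iH_2t}-e^{-iH_1t}=Oe^{-iH_2t},\qquad O=1-e^{-iH_1t}e^{iH_2t},
\]
where $\|O\|\le2$ and $\|O\|_\sigma=e_2$. A second use of (\ref{transfer}) bounds
this term by $e_2+4\epsilon$, and (\ref{reduce}) follows.

\subsection{Estimates for the peak and the background}

Let $H_A$ and $H_B$ be versions of (\ref{model}) with fields $A_q$ and $B_q$, and
put $Y_q=B_q-A_q$. For $t>0$,
\begin{equation}
\|e^{-iH_Bt}-e^{-iH_At}\|_\sigma^2\le 2t\sum_q\|G_q\|^2\int_0^\infty
\bigl(|\langle Y_q(u)A_q\rangle|+|\langle Y_q(u)B_q\rangle|\bigr)\,du .
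\label{echo}
\end{equation}
To prove this, let $U_A$ and $U_B$ be the propagators in the interaction picture
with respect to $H_0$. The left side is
$2-2\operatorname{Re}\langle U_A^\dagger(t)U_B(t)\rangle_\sigma$. The time
derivative of this overlap is
$-i\sum_q\langle U_A^\dagger(t)G_q(t)Y_q(t)U_B(t)\rangle_\sigma$. Expand both
propagators, and group the Wick pairings according to the partner of $Y_q(t)$.
Resummation expresses the $q$th average as
\begin{align*}
&i\int_0^t\!ds\,\langle A_q(s)Y_q(t)\rangle\,
\bigl\langle U_A^\dagger(s)G_q(s)U_A^\dagger(t,s)G_q(t)U_B(t)\bigr\rangle_\sigma\\
-\;&i\int_0^t\!ds\,\langle Y_q(t)B_q(s)\rangle\,
\bigl\langle U_A^\dagger(t)G_q(t)U_B(t,s)G_q(s)U_B(s)\bigr\rangle_\sigma .
\end{align*}
Each remaining average over $\sigma$ has modulus at most $\|G_q\|^2$, which
proves (\ref{echo}). For $t<0$ the same calculation gives (\ref{echo}) with $|t|$
in front and the integral taken over $u<0$.

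For $e_1$ we have $Y=X^{m_+}$. By (\ref{shape}) and (\ref{cross}), the two
correlations in (\ref{echo}) are the Fourier transforms of
\[
f_+/\bar\ell\quad\text{and}\quad f_+/\bar\ell+f_0,\qquad\text{where}\quad
f_+=\Gamma_q\chi s\,k\alpha,\quad f_0=\Gamma_q\chi s\,|k\alpha|^2 .
\]
For $e_2$ we have $Y=X^{m_-}$, and they are the transforms of
\[
f_-/\ell-f_0\quad\text{and}\quad f_-/\ell,\qquad\text{where}\quad
f_-=\Gamma_q\chi s\,e^{i\nu\tau}k\bar\alpha .
\]
On $B$, the linear function $\alpha$ and its slope are at most
$C(1+|\omega_q-1|/\Gamma_q)$. By (A), the functions $f_\pm$ and $f_0$ and their
first three derivatives are then at most $C\Gamma$. They are supported in $B$, so
their transforms are bounded by $C\Gamma(1+|u|)^{-3}$.

Both zeros of $\bar\ell$ lie in the upper half-plane. The transform
$\int e^{-i\nu u}\,d\nu/\bar\ell$ therefore vanishes for $u>0$, and it is bounded
by $2\pi/\omega_q$ for $u<0$. By the convolution theorem, the transform of
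$f_+/\bar\ell$ at $u>0$ is at most
\[
C\Gamma\int_u^\infty(1+v)^{-3}\,dv\le C\Gamma(1+u)^{-2}.
\]
In the same way, the transform of $f_-/\ell$ is at most $C\Gamma(1+|u|)^{-2}$ for
$u<0$. The slowly decaying part of each correlation thus lies on the half-line
that does not enter (\ref{echo}), and
\begin{equation}
e_1^2+e_2^2\le Cg^2\Gamma t .
\label{e12}
\end{equation}

For $e_3$ we use the Araki--Woods representation \cite{AW}. The thermal state
becomes the vacuum of quanta with frequencies of either sign, and
\begin{equation}
X_q=\int\sqrt{S_q(\nu)}\,\bigl[a_q(\nu)+a_q^\dagger(\nu)\bigr]\,d\nu,\qquad
H_\ph=\sum_q\int\nu\,a_q^\dagger(\nu)a_q(\nu)\,d\nu .
\label{AW}
\end{equation}
All field correlations are unchanged. The peak and the background each have their
own quanta.

Start from $\psi=|i\rangle\otimes|{\rm vac}\rangle$, and consider any set of
oscillators with spectra $S'_q$. Their Heisenberg equation is
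$i\dot a_q=\nu a_q+\sqrt{S_q'}\,G_q$, so the mean number of their quanta is
\begin{equation}
N'(t)=\sum_q\int d\nu\,S'_q(\nu)
\Bigl\|\int_0^te^{i\nu s}G_q(s)\psi\,ds\Bigr\|^2
\le2\pi g^2t\,\sup_{q,\nu}S'_q(\nu).
\label{number}
\end{equation}
Here $G_q(s)$ is the full Heisenberg operator, and the inequality is Plancherel's
theorem. Number estimates of this kind are familiar in scattering theory
\cite{HS}.

Now $H_3=\mathcal TH_2\mathcal T^\dagger$, where $\mathcal T$ is the free
evolution that advances the background by $\tau$. It acts as the identity on
states without background quanta. Applying (\ref{number}) to $H_2$ gives
\begin{equation}
e_3^2=\sum_ip_i\,\bigl\|(\mathcal T-1)e^{-iH_2t}|i,{\rm vac}\rangle\bigr\|^2
\le 4\sum_ip_iN'(t)\le Cg^2\Gamma t .
\label{e3}
\end{equation}
Equations (\ref{R}), (\ref{reduce}), (\ref{e12}) and (\ref{e3}) prove
(\ref{main}).

\subsection{The window for relaxation}

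A single term of (\ref{main}) gives
\begin{equation}
P_{if}(t)\le\frac{C}{p_i}\,\frac{g^2}{\delta_{if}^2}\,(1+\Gamma t).
\label{window}
\end{equation}
For $g^2\ll p_i\delta_{if}^2$, an appreciable transfer from $i$ to $f$ therefore
takes a time of at least order $p_i\delta_{if}^2/g^2\Gamma$. This holds however
$g$ compares with $\Gamma$. It includes all cascades through other levels, even
resonant ones, and all multiphonon and carrier--carrier processes within the dot.

The dependence on $g$, $\Gamma$ and $\delta$ cannot be improved. Take two levels
with spacing $\Delta$ and one mode with $G=g\sigma_x$. At fixed $t$, second-order
perturbation theory gives
\begin{equation}
\lim_{g\to0}\frac{P_{10}(t)}{g^2}
=\int S(\nu)\,\frac{4\sin^2[(\nu-\Delta)t/2]}{(\nu-\Delta)^2}\,d\nu .
\label{golden}
\end{equation}
For large $t$ this is asymptotic to $2\pi S(\Delta)t$. In the wings of the LO
line, $S(\Delta)$ is of order $\Gamma/\delta^2$ with $\delta=|\Delta-1|$, so the
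term $\Gamma t$ in (\ref{window}) is attained. For undamped phonons,
(\ref{golden}) oscillates with an amplitude of order $\delta^{-2}$, which matches
(\ref{forever}).

We have not optimised the constants, and for the untruncated Fr\"ohlich
interaction $g$ counts every mode in the Brillouin zone. The bounds therefore
determine how lifetimes can scale, but they do not replace numerical calculations
such as Ref.~\cite{GFB}.

\section{Low temperatures and the threshold}
\label{sec:cold}

The factor $C/p_i$ in (\ref{window}) grows on cooling. At low temperature a
different argument is available, and it needs no regularity of the spectrum.

Let $K$ be a closed set of frequencies, all at least $\nu_1>0$. Let $d>0$ be the
distance from $E_i-E_f$ to the set of finite sums of elements of $K$, including
the empty sum $0$. Put $v_0=g\sqrt c$ and $E=E_i-E_0$. Then, for any $T\ge0$,
\begin{gather}
P_{if}(t)\le\frac{v^2}{d^2}+N'(t)
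\le\frac{v^2}{d^2}+2\pi g^2t\sup_{q,\;\nu\notin K}S_q(\nu),
\label{cold}\\
v=6v_0+4v_0\sqrt{E/\nu_1}+4v_0^2/\nu_1 ,\nonumber
\end{gather}
where $N'$ counts the quanta outside $K$ in the representation (\ref{AW}). The
second inequality is (\ref{number}).

To prove the first, let $A_q$ be the annihilation part of $X_q$. For any vector
$\phi$,
\begin{equation}
\|V\phi\|\le g\sqrt c\,\|\phi\|+2g\Bigl(\sum_q\|A_q\phi\|^2\Bigr)^{1/2}.
\label{field}
\end{equation}
The annihilation part of $V$ is bounded by the Cauchy--Schwarz inequality. For
the creation part, the commutation rules give
\begin{align*}
\Bigl\|\sum_qG_qA_q^\dagger\phi\Bigr\|^2
&=\sum_q\langle X_q^2\rangle\|G_q\phi\|^2
+\sum_{q,q'}\langle A_{q'}G_q\phi,A_qG_{q'}\phi\rangle\\
&\le g^2c\|\phi\|^2+g^2\sum_q\|A_q\phi\|^2 .
\end{align*}
The sum in (\ref{field}) is at most $c\langle\phi,N\phi\rangle$, where $N$ is the
number of quanta. The same estimates hold for the part of $V$ that belongs to any
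set of frequencies.

We may assume $N'\le1$, since otherwise there is nothing to prove. Let
$\psi_t=e^{-iHt}\psi$, let $\mathcal P$ project on states with no quanta outside
$K$, and put $x=\|(H_0-E_i)\mathcal P\psi_t\|$. Conservation of energy gives
\[
\|(H-E_i)\psi_t\|=\|V\psi\|\le v_0,\qquad\text{so}\qquad
x\le v_0+\|\mathcal PV\psi_t\| .
\]
In $\mathcal PV\psi_t$, creation outside $K$ does not contribute, and
annihilation outside $K$ contributes at most $v_0\sqrt{N'}\le v_0$. The part of
$V$ inside $K$ commutes with $\mathcal P$. On the range of $\mathcal P$ we have
$\nu_1N\le H_0-E_0$, so (\ref{field}) yields
\[
x\le3v_0+2v_0\sqrt{(x+E)/\nu_1}
\le3v_0+2v_0\sqrt{E/\nu_1}+\tfrac12x+2v_0^2/\nu_1 .
\]
Thus $x\le v$. On the range of $Q_f\mathcal P$ we have $|H_0-E_i|\ge d$, and hence
$\|Q_f\mathcal P\psi_t\|\le v/d$. Since $\|(1-\mathcal P)\psi_t\|^2\le N'$, this
proves (\ref{cold}).

As an application, let $1/2\le E_i-E_f\le3/2$ and
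$\delta=|E_i-E_f-1|\ge4\Gamma$. Choose $K=[1-\delta/4,\,1+\delta/4]$, for which
$d\ge\delta/2$. Under (A) and (B), the supremum in (\ref{cold}) over positive
frequencies is of order $\Gamma/\delta^2$. We recover the form
$(g^2/\delta^2)(1+\Gamma t)$, now without the factor $1/p_i$. This applies at
$T=0$, and on warming for as long as the absorption peak at $\nu=-1$, which
carries a Boltzmann factor, stays below $\Gamma/\delta^2$. We have not obtained a
single bound of this form with a constant that is uniform over all intermediate
temperatures.

It remains to consider the threshold. Let $T=0$, let each $S_q$ vanish outside
$[0,\Omega]$, and suppose that $\Lambda=\sup_q\int S_q\,d\nu/\nu$ is finite. Let
the dot have finitely many levels, with $J$ distinct Bohr frequencies
$\xi=E_k-E_j$, including zero. Define
\[
a=\sup_{q,\;\nu\notin K}\;\max_\xi\frac{S_q(\nu)}{(\nu-\xi)^2},\qquad
w=g\sqrt c+2g\sqrt\Lambda\,\bigl(\sqrt E+2g\sqrt\Lambda\bigr).
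\]
The number of quanta in (\ref{cold}) then satisfies
\begin{equation}
N'(t)\le8J^2g^2a\,(\Omega+2\pi w^2t).
\label{threshold}
\end{equation}

To see this, write $G_q=\sum_\xi G_q^\xi$ with $[H_e,G_q^\xi]=-\xi G_q^\xi$. Each
component is a time average of $e^{i\xi s}e^{iH_es}G_qe^{-iH_es}$, so
$\|G_q^\xi\|\le\|G_q\|$. An integration by parts gives
\begin{equation}
i(\nu-\xi)\int_0^te^{i\nu s}G_q^\xi(s)\psi\,ds
=\bigl[e^{i\nu s}G_q^\xi(s)\psi\bigr]_0^t
-i\int_0^te^{i\nu s}[V,G_q^\xi](s)\psi\,ds .
\label{parts}
\end{equation}
At $T=0$ we have $\sum_q\|A_q\phi\|^2\le\Lambda\langle\phi,H_\ph\phi\rangle$.
With $h=\langle\psi_s,H_\ph\psi_s\rangle$, conservation of energy implies
$E\ge h-2g\sqrt{\Lambda h}$, and so $\sqrt h\le\sqrt E+2g\sqrt\Lambda$. By
(\ref{field}), it follows that $\|[V,G_q^\xi]\psi_s\|\le2w\|G_q\|$.

We insert (\ref{parts}) in the equality in (\ref{number}). The boundary term has
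norm at most $2\|G_q\|$, and Plancherel's theorem applies to the last integral.
The triangle inequality over $\xi$ then gives
\[
\sqrt{N'}\le2Jg\sqrt a\,\bigl(\sqrt\Omega+w\sqrt{2\pi t}\bigr),
\]
which implies (\ref{threshold}).

Suppose now that every non-zero level spacing exceeds the top $\Omega$ of the
two-phonon continuum, and that $\delta_{if}>0$. Assume (A) and (B), with
$S_q=O(\Gamma\nu^2)$ at small $\nu$. Take for $K$ a fixed interval about $1$,
narrow enough that $d>0$. For small $\Gamma$ and $g\le1$ we have $a=O(\Gamma)$
and $w=O(g)$, so that
\begin{equation}
P_{if}(t)\le C'\,(g^2+g^4\Gamma t),
\end{equation}
where $C'$ depends on the levels and the shape of the spectrum, but not on $g$,
$\Gamma$ or $t$. The threshold of Ref.~\cite{LGD} therefore survives in any such
dot, as a reduction of the bound on the rate by a factor $g^2$. The remaining
order $g^4\Gamma$ is that of the first phonon sideband, which perturbation theory
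predicts when the two levels distort the lattice differently \cite{DS}.

\end{document}
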